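\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Pf}{Pf}

\title[Seidel matrices and $50$ equiangular lines]%
{Short proofs for Seidel matrices modulo powers of $2$ \\ and equiangular lines in $17$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greaves and Yatsyna proved that the characteristic polynomials of the Seidel matrices of order $n$ lie in at most $2^{\binom{e-2}{2}}$ classes modulo $2^e\mathbb Z[x]$ when $n$ is even, and in at most $2^{\binom{e-2}{2}+1}$ classes when $n$ is odd.
With the help of a computer, they deduced that $\mathbb R^{17}$ does not contain $50$ equiangular lines.
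We give short proofs of both results.
The first comes from a Pfaffian identity modulo $4$, and the second from a single count that needs no computer.
\end{abstract}

\maketitle

\section{Introduction}

A \textbf{Seidel matrix} is a symmetric matrix whose diagonal entries are $0$ and whose remaining entries lie in $\{1,-1\}$.
We write $\chi_M(x)=\det(xI-M)$ for the characteristic polynomial of a square matrix $M$, and we write $\mathbf 1$ and $J$ for the vector and the square matrix with every entry equal to $1$.

The coefficients of the characteristic polynomial of a Seidel matrix are strongly constrained at the prime $2$.
Greaves and Yatsyna~\cite{GY} showed that, for a given order $n$, at most $2^{\binom{e-2}{2}}$ classes modulo $2^e\mathbb Z[x]$ occur if $n$ is even, and at most twice as many if $n$ is odd.
Greaves and Phan~\cite{GP} proved that these bounds are attained for $e\geqslant 3$ and $n$ large.
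The difficult case of the upper bound is that of odd $n$.
Its proof in \cite{GY} combines Euler graphs, a congruence of Harary and Schwenk~\cite{HS} for closed walks, Newton's identities, and $2$-adic estimates for multinomial coefficients.
We replace all of this by one observation: after a change of variable, the characteristic polynomial is, modulo $4$, a linear factor times a square.
Both bounds follow by comparing coefficients (Theorem~\ref{thm:classes}).

Lines through the origin of $\mathbb R^d$ are \textbf{equiangular} if all pairs of them meet at one common angle, and $N(d)$ denotes the largest possible number of such lines.
Seidel matrices have been the main tool for bounding $N(d)$ since the work of Van Lint and Seidel~\cite{vLS} and of Lemmens and Seidel~\cite{LS}.
Table~\ref{tab:N} records the values near $d=17$.

\begin{table}[htbp]
\centering
\begin{tabular}{c|ccccccc}
$d$ & 14 & 15 & 16 & 17 & 18 & 19 & 20\\ \hline
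$N(d)$ & 28 & 36 & 40 & 48 & 57 & 72 & 90
\end{tabular}
\medskip
\caption{The values of $N(d)$ for $14\leqslant d\leqslant 20$. See \cite{GSY1,GSY2,LS} for $d\leqslant 17$ and the preprints \cite{DLY,GPZ} for $d\geqslant 18$.}
\label{tab:N}
\end{table}

The second main result of \cite{GY} is that $N(17)\leqslant 49$.
Its proof uses an enumeration of totally positive algebraic integers, taking over eight hours, to leave three possible spectra.
These are then excluded by further enumerations and a linear program.
Greaves, Syatriadi, and Yatsyna~\cite{GSY2} later obtained $N(17)=48$ by generating and eliminating $194$ candidate characteristic polynomials.
Every earlier proof of $N(17)\leqslant 49$ that we know of relies on a computer.
We prove this bound by hand (Theorem~\ref{thm:49}).
The three spectra come from the inequality of arithmetic and geometric means, and one count excludes all three at once.
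The only results on equiangular lines that we quote are the classical ones that fix the angle (Theorem~\ref{thm:classical}).

Several of our ingredients have precedents.
Lemma~\ref{lem:pf} is a classical fact about discriminants of quadratic forms, related to Stickelberger's congruence (cf.\ \cite{ABV}).
The reduction modulo $2$ of our factorisation is equivalent to \cite[Lemma 3.8]{GY}, and it is phrased in terms of squares in \cite[Section 2.1]{GPZ}.
Applying the inequality of means to shifted eigenvalues is a standard device; see \cite{GKMS} and, closest to our use, \cite[Lemma 2.2]{GPZ}.
Parity arguments for positive semidefinite polynomials in a Seidel matrix appear in \cite{G18}.
Finally, inequality~\eqref{eqn:m} is an estimate of the kind used in the pillar method of \cite{LS}, and it also appears in \cite[Section 2]{DLY}.

The paper is organised as follows.
Section~\ref{sec:det} contains the determinant congruence, which we use in Section~\ref{sec:classes} to count classes of characteristic polynomials.
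In Section~\ref{sec:spectra} we find the possible spectra for $50$ equiangular lines in $\mathbb R^{17}$, and in Section~\ref{sec:nonexist} we show that no such lines exist.
We close with a remark on $49$ lines.

\section{A congruence for the determinant of a symmetric matrix}
\label{sec:det}

In this section we compare a symmetric matrix with a skew-symmetric one.
Recall that a skew-symmetric matrix $W$ over $\mathbb Z[y]$ has determinant $0$ if its order is odd, and has determinant $\Pf(W)^2$, with $\Pf(W)\in\mathbb Z[y]$, if its order is even.

\begin{lemma}\label{lem:pf}
Let $Y$ be a symmetric matrix of order $m$ over $\mathbb Z[y]$ whose diagonal entries lie in $2\mathbb Z[y]$.
\begin{enumerate}[(i)]
\item If $m$ is odd then $\det Y\in 2\mathbb Z[y]$.
\item If $m$ is even then $\det Y\equiv(1-m)f^2 \pmod{4\mathbb Z[y]}$ for some $f\in\mathbb Z[y]$.
\end{enumerate}
\end{lemma}
\begin{proof}
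Write $Y=U+U^\top$ with $U$ over $\mathbb Z[y]$, and put $W=U-U^\top$.
Then $Y=W+2U^\top$, which gives (i).
Suppose that $m$ is even.
Then $\adj W$ is skew-symmetric, so
\[
2\tr\big(\adj(W)U^\top\big)=\tr\big(\adj(W)(U^\top-U)\big)=-m\det W.
\]
Expanding the determinant to first order in $2U^\top$, we obtain
\[
\det Y\equiv\det W+2\tr\big(\adj(W)U^\top\big)=(1-m)\Pf(W)^2 \pmod{4\mathbb Z[y]}.\qedhere
\]
\end{proof}

\section{Characteristic polynomials of Seidel matrices modulo powers of $2$}
\label{sec:classes}

\subsection{A factorisation modulo $4$}

Let $S$ be a Seidel matrix of order $n\geqslant 2$.
Define $a_r$, $c_r$, and $p_S$ by
\[
\chi_S(x-1)=\sum_{r=0}^n a_rx^{n-r}
\quad\text{and}\quad
p_S(y)=2^{1-n}\chi_S(2y-1)=\sum_{r=0}^n c_ry^{n-r}.
\]
Thus $a_r=2^{r-1}c_r$; we set $a_r=c_r=0$ for $r>n$.
The $a_r$ are the coefficients of $\chi_{S+I}(x)$.
Since $S+I$ has trace $n$ and its principal $2\times 2$ minors vanish, we have $a_0=1$, $a_1=-n$, and $a_2=0$.

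\begin{proposition}\label{pro:factor}
The polynomial $p_S$ has integer coefficients. Moreover,
\begin{enumerate}[(i)]
\item if $n$ is even then $p_S\in2\mathbb Z[y]$;
\item if $n$ is odd then $p_S\equiv n(2y-1)f^2\pmod{4\mathbb Z[y]}$ for some $f\in\mathbb Z[y]$.
\end{enumerate}
\end{proposition}
\begin{proof}
After conjugating by a diagonal $\{\pm1\}$-matrix, we may assume that
\[
S+I=\begin{pmatrix}1&\mathbf 1^\top\\ \mathbf 1&J-2A\end{pmatrix},
\]
where $A$ is a symmetric $\{0,1\}$-matrix of order $n-1$ with zero diagonal.
In $2yI-(S+I)$, subtract the first row from the other rows, then subtract the first column from the other columns, and then halve the last $n-1$ rows.
With $Y=y(I+J)+A$, this gives
\[
p_S(y)=\det\begin{pmatrix}2y-1&-2y\mathbf 1^\top\\ -y\mathbf 1&Y\end{pmatrix}
=(2y-1)\det Y-2y^2\,\mathbf 1^\top\adj(Y)\mathbf 1 .
\]
The matrix $Y$ is symmetric of order $n-1$ with diagonal entries $2y$.
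Hence (i) follows from Lemma~\ref{lem:pf}(i).

Let $n$ be odd.
The matrix $\adj Y$ is symmetric, and its diagonal entries lie in $2\mathbb Z[y]$ by Lemma~\ref{lem:pf}(i).
Therefore $\mathbf 1^\top\adj(Y)\mathbf 1\in2\mathbb Z[y]$.
Now (ii) follows from Lemma~\ref{lem:pf}(ii), since $2-n\equiv n\pmod 4$.
\end{proof}

\subsection{Counting congruence classes}

Next we read off what the factorisation says about the coefficients.

\begin{corollary}\label{cor:odd}
Let $n$ be odd and let $r\geqslant4$.
Then $a_r$ is determined modulo $2^r$ by $n$ and the residues of $a_3,\dots,a_{r-1}$ modulo $2^r$.
\end{corollary}
\begin{proof}
Take $f$ as in Proposition~\ref{pro:factor}(ii).
The class of $f^2$ modulo $4$ depends only on $f$ modulo $2$, so we may assume that the coefficients of $f$ lie in $\{0,1\}$.
Since $c_0=2$ and $c_1$ is odd, $f$ is monic of degree $(n-1)/2$.
Let $g(t)=\sum_{j\geqslant 0} f_jt^j$ be $f$ with its coefficients reversed, so that $f_0=1$ and
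\begin{equation}\label{eqn:rev}
\sum_{i\geqslant0} c_it^i\equiv n(2-t)g(t)^2\pmod{4\mathbb Z[t]}.
\end{equation}
Modulo $2$ we have $g(t)^2\equiv g(t^2)$.
Hence $c_{2j}$ is even and $c_{2j+1}\equiv f_j\pmod 2$; that is,
\begin{equation}\label{eqn:af}
a_{2j}\equiv0\pmod{2^{2j}}\quad\text{and}\quad a_{2j+1}\equiv2^{2j}f_j\pmod{2^{2j+1}}.
\end{equation}
This settles the case of even $r$.

Let $r=2j+1$ with $j\geqslant2$.
The coefficient of $t^{j+1}$ in \eqref{eqn:rev} gives
\[
c_{j+1}\equiv n\Big(2f_{(j+1)/2}-2f_j-\sum_{i=1}^{j-1}f_if_{j-i}\Big)\pmod4,
\]
where $f_{(j+1)/2}$ means $0$ if $j$ is even.
As $(j+1)/2<j$, it follows that $f_j$ is determined by $n$, the residue of $c_{j+1}$ modulo $4$, and $f_1,\dots,f_{j-1}$.
The residue of $c_{j+1}$ is given by $a_{j+1}$ modulo $2^{j+2}$, and $3\leqslant j+1<r$.
By \eqref{eqn:af}, the numbers $f_1,\dots,f_{j-1}$ are given by $a_3,a_5,\dots,a_{r-2}$ modulo $2^r$, and $f_j$ determines $a_r$ modulo $2^r$.
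\end{proof}

We can now prove the first of the two main results.

\begin{theorem}[{\cite[Corollaries 3.4 and 3.13]{GY}}]\label{thm:classes}
Let $n$ and $e$ be positive integers.
The characteristic polynomials of the Seidel matrices of order $n$ lie in at most $2^{\binom{e-2}{2}}$ classes modulo $2^e\mathbb Z[x]$ if $n$ is even, and in at most $2^{\binom{e-2}{2}+1}$ classes if $n$ is odd.
\end{theorem}
\begin{proof}
We may assume that $n\geqslant2$, and it suffices to count the classes of $\chi_S(x-1)$.
The coefficients $a_0,a_1,a_2$ depend only on $n$.
Since $2^{r-1}$ divides $a_r$, we have $a_r\equiv0\pmod{2^e}$ for $r>e$.
So there is just one class if $e\leqslant2$.
For $e\geqslant3$, choose the residues of $a_3,\dots,a_e$ modulo $2^e$ in turn.

If $n$ is even then $2^r$ divides $a_r$, by Proposition~\ref{pro:factor}(i).
Hence there are at most $2^{e-r}$ choices for $a_r$, and at most $\prod_{r=3}^e2^{e-r}=2^{\binom{e-2}{2}}$ choices in all.
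If $n$ is odd then, by Corollary~\ref{cor:odd}, there are again at most $2^{e-r}$ choices for $a_r$ when $r\geqslant4$.
For $a_3$, which is divisible by $4$, there are at most $2\cdot2^{e-3}$ choices.
\end{proof}

\section{The spectrum of $50$ equiangular lines in $\mathbb R^{17}$}
\label{sec:spectra}

\subsection{The common angle}

We quote three classical facts.

\begin{theorem}\label{thm:classical}
Suppose that $\mathbb R^d$ contains $n$ equiangular lines with common angle $\arccos\alpha$.
\begin{enumerate}[(i)]
\item If $n>2d$ then $1/\alpha$ is an odd integer \textup{(Neumann; see \cite[Theorem 3.4]{LS})}.
\item If $d\alpha^2<1$ then $n\leqslant d(1-\alpha^2)/(1-d\alpha^2)$ \textup{\cite[Lemma 6.1]{vLS}}.
\item If $\alpha=1/3$ and $d\geqslant15$ then $n\leqslant2(d-1)$ \textup{\cite[Theorem 4.5]{LS}}.
\end{enumerate}
\end{theorem}

In this section and the next, we suppose that $\mathbb R^{17}$ contains $50$ equiangular lines.
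By Theorem~\ref{thm:classical}, the number $1/\alpha$ is odd, it is less than $7$ (otherwise $n\leqslant 25$), and it is not $3$ (otherwise $n\leqslant32$).
So $\alpha=1/5$, and the lines are spanned by vectors $\mathbf v_1,\dots,\mathbf v_{50}$ with
\[
\mathbf v_i^\top\mathbf v_i=5\quad\text{and}\quad\mathbf v_i^\top\mathbf v_j=\pm1\quad(i\ne j).
\]
Let $V$ be the $17\times50$ matrix with columns $\mathbf v_i$, and put
\[
G=V^\top V\quad\text{and}\quad F=VV^\top=\sum_{i=1}^{50}\mathbf v_i\mathbf v_i^\top.
\]
Then $G=S+5I$ for a Seidel matrix $S$, and $\chi_G(x)=x^{33}\chi_F(x)$.
In particular, $\tr F=250$ and $\tr F^2=50(25+49)=3700$.

\subsection{Three possible spectra}

The next statement is \cite[Proposition 4.1]{GY}, with the eigenvalues shifted by $5$.
Exponents denote multiplicities.

\begin{proposition}\label{pro:spectra}
The spectrum of $F$ is
\[
\{14^{12},16^4,18\},\qquad\{12,14^9,16^7\},\qquad\text{or}\qquad\{14^{10},16^5,15\pm\sqrt5\}.
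\]
\end{proposition}
\begin{proof}
Write the eigenvalues of $F$ as $14+2\xi_i$ for $i\in\{1,\dots,17\}$.
The values of $\tr F$ and $\tr F^2$ give
\begin{equation}\label{eqn:xi}
\sum_{i=1}^{17}\xi_i=6\quad\text{and}\quad\sum_{i=1}^{17}\xi_i(\xi_i-1)=2.
\end{equation}
By Proposition~\ref{pro:factor}(i), the polynomial $(y+7)^{33}\prod_{i}(y-\xi_i)=\frac12p_S(y+5)$ has integer coefficients.
Let $\xi_1,\dots,\xi_s$ be those $\xi_i$ that are neither $0$ nor $1$; note that $s\geqslant1$.
Then $\prod_{i\leqslant s}(y-\xi_i)$ also has integer coefficients.
Hence $\prod_{i\leqslant s}\xi_i$ and $\prod_{i\leqslant s}(\xi_i-1)$ are nonzero integers, and
\[
\sigma_0=\sum_{i\leqslant s}\xi_i^2\quad\text{and}\quad\sigma_1=\sum_{i\leqslant s}(\xi_i-1)^2
\]
are integers.
By \eqref{eqn:xi}, we have $\sigma_0+\sigma_1=s+4$.

By the inequality of arithmetic and geometric means, $\sigma_0\geqslant s$, with equality only if $\xi_1=\dots=\xi_s=-1$.
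Likewise $\sigma_1\geqslant s$, with equality only if $\xi_1=\dots=\xi_s=2$.
In either case of equality, \eqref{eqn:xi} forces $s=1$.
So if $s\geqslant2$ then $s+4=\sigma_0+\sigma_1\geqslant2s+2$.
This means that $s=2$ and $\sigma_0=\sigma_1=3$, whence $\{\xi_1,\xi_2\}=\{(1\pm\sqrt5)/2\}$.
If $s=1$ then $\xi_1\in\{2,-1\}$, by \eqref{eqn:xi}.
In each case, the first equation of \eqref{eqn:xi} gives the number of $\xi_i$ that equal $1$.
\end{proof}

\section{Nonexistence of $50$ equiangular lines in $\mathbb R^{17}$}
\label{sec:nonexist}

Let $\mathcal E$ be the eigenspace of $F$ for the eigenvalue $16$, and let $k=\dim\mathcal E$.
By Proposition~\ref{pro:spectra}, the matrix $Q=(F-14I)(F-16I)$ is positive semidefinite.
Define
\[
h_i=\tfrac14\mathbf v_i^\top Q\mathbf v_i\geqslant0,\qquad
h=\sum_{i=1}^{50}h_i=\tfrac14\tr(FQ),\qquad
K_{ij}=\tfrac12\mathbf v_i^\top(F-14I)\mathbf v_j .
\]
For the three spectra of Proposition~\ref{pro:spectra}, the pair $(h,k)$ equals $(36,4)$, $(24,7)$, and $(30,5)$, respectively.
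We need only that
\begin{equation}\label{eqn:hk}
h<50,\qquad k\geqslant2,\qquad\text{and}\qquad h+8k\leqslant80.
\end{equation}

First we record a parity relation.

\begin{lemma}\label{lem:parity}
For all $i$ and $j$, the numbers $h_i$ and $K_{ij}$ are integers, $K_{ii}=2$, and $K_{ij}\equiv h_i+h_j\pmod2$.
\end{lemma}
\begin{proof}
We have $2K_{ij}=(G^2-14G)_{ij}$ and $4h_i=(G^3-30G^2+224G)_{ii}$.
Since $G_{ii}=5$ and $(G^2)_{ii}=74$, it follows that $K_{ii}=2$ and $4h_i=(G^3)_{ii}-1100$.

Write $G=J+2B$, where $B$ is a symmetric integer matrix with diagonal entries $2$.
Let $b_i$ be the $i$th row sum of $B$.
The sum of all entries of $B$ is even; call it $2\beta$.
From $G^2=50J+2(BJ+JB)+4B^2$ and $14G\equiv2J\pmod4$, we see that $K_{ij}$ is an integer with $K_{ij}\equiv b_i+b_j\pmod2$.
Next,
\[
G^3=2500J+100(BJ+JB)+2JBJ+4(B^2J+JB^2)+4BJB+8B^3 .
\]
The matrices $BJ+JB$ and $B^2J+JB^2$ have even diagonal entries, so $(G^3)_{ii}\equiv4+4\beta+4b_i^2\pmod8$.
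As $1100\equiv4\pmod8$, the number $h_i$ is an integer with $h_i\equiv\beta+b_i\pmod2$.
\end{proof}

Now we prove the second main result.
The idea is that $h$ is so small that many of the $h_i$ must be zero or odd, while there is not enough room for both kinds.

\begin{theorem}[{\cite[Remark 5.10]{GY}}]\label{thm:49}
There do not exist $50$ equiangular lines in $\mathbb R^{17}$. That is, $N(17)\leqslant49$.
\end{theorem}
\begin{proof}
Suppose that such lines exist, and keep the notation above.
Let $Z=\{i : h_i=0\}$ and $O=\{i : h_i\text{ is odd}\}$.
Every index outside $Z\cup O$ has $h_i\geqslant2$, so
\begin{equation}\label{eqn:count}
100\leqslant h+2|Z|+|O|.
\end{equation}
Since $h<50$, the set $Z$ is nonempty.

Let $i\in Z$.
As $Q$ is positive semidefinite, $Q\mathbf v_i=\mathbf 0$, so $\mathbf v_i$ lies in the sum of the eigenspaces of $F$ for $14$ and $16$.
Hence $\mathbf w_i=\frac12(F-14I)\mathbf v_i$ is the orthogonal projection of $\mathbf v_i$ onto $\mathcal E$.
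By definition, $\mathbf w_i^\top\mathbf v_j=K_{ij}$ for every $j$.
If also $j\in Z$ then $\mathbf w_i^\top\mathbf w_j=\mathbf w_i^\top\mathbf v_j=K_{ij}$.
By Lemma~\ref{lem:parity}, the vectors $\mathbf w_i$ with $i\in Z$ therefore have squared length $2$ and even inner products.
So any two of them are orthogonal, equal, or opposite, and they lie on at most $k$ lines in $\mathcal E$.

Choose $i\in Z$ such that the set $X=\{j\in Z : \mathbf w_j=\pm\mathbf w_i\}$ is as large as possible, and put $m=|X|$.
Then $|Z|\leqslant km$.
For suitable signs, the vector $\mathbf u=\sum_{j\in X}\pm\mathbf v_j$ projects onto $m\mathbf w_i$.
Thus
\begin{equation}\label{eqn:m}
2m^2\leqslant\mathbf u^\top\mathbf u\leqslant5m+m(m-1),
\end{equation}
which gives $m\leqslant4$.
Furthermore, $K_{ij}=\pm2$ for $j\in X$ and, by Lemma~\ref{lem:parity}, $K_{ij}$ is odd for $j\in O$.
Since $F\mathbf w_i=16\mathbf w_i$, we obtain
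\[
32=\mathbf w_i^\top F\mathbf w_i=\sum_{j=1}^{50}K_{ij}^2\geqslant4m+|O|.
\]
Substituting these bounds into \eqref{eqn:count} and using \eqref{eqn:hk}, we find that
\[
100\leqslant h+2km+32-4m=h+32+(2k-4)m\leqslant h+8k+16\leqslant96,
\]
a contradiction.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:49} uses only the even case of Proposition~\ref{pro:factor}.
Unlike the proof in \cite{GY}, it needs no information about the characteristic polynomials of principal submatrices.

We have not reproved the stronger result $N(17)=48$ of \cite{GSY2}.
Our argument depends on the smallness of $\tr Q$, which is $8$ for $50$ lines.
For $49$ lines the corresponding trace is $35$ and the Seidel matrix has odd order, so the proof of Proposition~\ref{pro:spectra} does not carry over.
It would be interesting to find a proof by hand in that case too.

\end{document}
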